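\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\w}{\widetilde}
\newcommand{\h}{\widehat}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\centerline{\Large\bf On matrix extension with symmetry}
\centerline{\Large\bf for multivariate biorthogonal wavelets}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
For the dilation $qI_d$, any dimension $d$ and any finite symmetry group, we prove that every pair of dual masks symmetric about a lattice point extends to a symmetric biorthogonal filter bank with coefficients in the same field. For other dilations $M$ we give a sufficient condition. It covers all symmetry groups of the plane if $|\det M|\ge5$, and point symmetry about any semi-integer center if $|\det M|\ge\max\{5,d+2\}$. The bound $d+2$ is sharp for real masks when $4$ divides $d$. In every dimension $d\ge4$ we find arbitrarily smooth, real, even, biorthogonal refinable functions whose masks have no real symmetric extension.

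\medskip
{\bf Keywords:} biorthogonal wavelets, matrix extension, symmetry group, polyphase components

\medskip
{\bf Mathematics Subject Classifications:} 42C40, 13C10

\section{Introduction}

A compactly supported biorthogonal wavelet basis is usually built in two steps. One chooses two dual refinable masks, and then completes their polyphase rows to a pair of dual square matrices. The second step is always possible by the Quillen--Suslin theorem for Laurent polynomials~\cite{Sw78}, but that theorem takes no account of symmetry. Whether symmetric masks have a symmetric completion is the problem of matrix extension with symmetry. It is solved in one variable and, to our knowledge, has remained open in several.

A.~Krivoshein~\cite{Kr} avoided the problem by bordering the polyphase matrices with an extra row and column. His matrices are explicit and inherit the symmetry of the masks, but they generate redundant frame-like systems~\cite{KrSk} instead of bases. In this paper we show that one of the existing polyphase components can take over the role of the extra column. This gives symmetric bases for all scalar dilations and all symmetry groups. We also show that for a general dilation the problem may have no real solution. We begin with the notation.

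\subsection{Notations}

$\F$ is a subfield of $\C$ closed under conjugation, for example $\mathbb Q$, $\R$ or $\C$. $M$ is an integer $d\times d$ matrix with all eigenvalues outside the closed unit disc, $M^*$ is its transpose, $m=|\det M|$ and $\Lambda=M\Z^d$. The digits $s_0,\dots,s_{m-1}$ represent the cosets of $\Lambda$ in $\Z^d$. The standard basis of $\Z^d$ is $e_1,\dots,e_d$.

A \emph{mask} is a Laurent polynomial $f=\sum_{k\in\Z^d}h_kz^k$ with $h_k\in\F$. The masks form a ring $R$, and those with all frequencies in $\Lambda$ form a subring $A$. Each mask can be written uniquely as $f=\sum_\nu\mu_\nu z^{s_\nu}$ with $\mu_\nu\in A$. The $\mu_\nu$ are the \emph{polyphase components} of $f$, and $I(f)$ is the ideal of $A$ that they generate.

Masks are functions on $T={\rm Hom}(\Z^d,\C\setminus\{0\})=(\C\setminus\{0\})^d$, and elements of $A$ are functions on $T_0={\rm Hom}(\Lambda,\C\setminus\{0\})$. For $w\in T_0$ the \emph{fibre} $T(w)$ consists of the $m$ points of $T$ whose restriction to $\Lambda$ is $w$. The monomials $z^{s_\nu}$ form a basis for the functions on each fibre. Hence the zeros of $I(f)$ are the points $w$ such that $f\equiv0$ on $T(w)$. We call $f$ \emph{unimodular} if there are no such points. By the Nullstellensatz this means $I(f)=A$. An $A$-linear automorphism of $R$ acts on the functions on each fibre separately, so it preserves unimodularity.

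Put $f^*=\sum_k\overline{h_k}z^{-k}$ and
$$[f,g](w)=\sum_{z\in T(w)}f(z)g^*(z).$$
Then $[f,g]\in A$, and each $A$-linear map $R\to A$ equals $[\cdot,g]$ for a unique mask $g$. Masks $a,\w a$ are \emph{dual} if $[a,\w a]=1$. A mask has a dual if and only if it is unimodular. A \emph{filter bank} is a basis $m_0,\dots,m_{m-1}$ of $R$ over $A$ together with its dual basis $\w m_0,\dots,\w m_{m-1}$, so that $[m_\nu,\w m_\kappa]=\delta_{\nu\kappa}$. It \emph{extends} the pair $m_0,\w m_0$.

\subsection{Symmetry and the extension problem}

Let $H$ be a \emph{symmetry group}, that is, a finite subgroup of $GL_d(\Z)$ with $M^{-1}HM=H$. Let $c\in\R^d$ satisfy $c-Ec\in\Z^d$ for all $E\in H$. The group acts on $A$ by $Ez^k=z^{Ek}$, hence on $T_0$, and likewise on $T$. On masks we use the action
$$\tau_Ez^k=z^{E(k-c)+c}.$$
We have $\tau_E(\mu f)=(E\mu)\,\tau_Ef$ for $\mu\in A$, and $[\tau_Ef,\tau_Eg]=E[f,g]$. A mask fixed by all $\tau_E$ is \emph{symmetric} (with center $c$). A superscript $H$ marks the set of fixed elements, as in $R^H$ and $A^H$. If $c\in\Z^d$, an integer shift reduces everything to the case $c=0$.

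A filter bank is \emph{symmetric} if $m_0$ is symmetric and, for all $E\in H$ and $\nu\ge1$,
\begin{equation}\label{type}
\tau_Em_\nu=\pm z^km_\kappa\quad\text{for some }k\in\Lambda,\ \kappa\ge1.
\end{equation}
The dual basis then satisfies the same relations. The list of these relations is the \emph{type} of the bank. For $c=0$ and $s_0=0$ the monomials $z^{s_\nu}$ form a symmetric bank of the \emph{standard type}
\begin{equation}\label{std}
\tau_Em_\nu=z^{Es_\nu-s_\kappa}m_\kappa\quad\text{whenever }Es_\nu-s_\kappa\in\Lambda .
\end{equation}
The problem is the following. \emph{Does every pair of symmetric dual masks extend to a symmetric filter bank?}

In one variable, symmetric extension was achieved by A.~Petukhov~\cite{Pet} and by B.~Han and X.~Zhuang~\cite{HZ} for orthogonal masks, and by X.~Zhuang~\cite{Zh} for biorthogonal ones. In several variables the known solutions rest on explicit formulas. Such formulas exist if $m=2$ (see, e.g.,~\cite{HJ}) and if one of the masks is interpolatory~\cite{JRS}. The interpolatory case with symmetry was treated in~\cite{KST} for $H=\{\pm I_d\}$ and in~\cite{Kr2} for general groups. Without these restrictions, the constructions in~\cite{Kr,Kr3} use additional generators.

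K.~R{\o}ysland~\cite{Ro1} obtained symmetric biorthogonal wavelets in projective multiresolution analyses, where the filters are continuous functions. He observed that a Laurent polynomial version of his result would give compactly supported wavelets, and he returned to the question in~\cite{Ro2}. There is no general equivariant Quillen--Suslin theorem to appeal to: it fails already for linear actions of finite groups~\cite{MP}.

Our main result, Theorem~\ref{scalar}, answers the question affirmatively for $M=qI_d$ and a lattice center, with no restriction on $d$, $H$ or the masks. Theorem~\ref{counter} shows that for arbitrary $M$ and $\F=\R$ the answer is negative.

\subsection{Paper outline}

Section 2 contains the bordering construction and a lemma on lattices. In Section 3 we prove a sufficient condition for a general dilation and apply it to planar groups and to point symmetry. Scalar dilations are treated in Section 4. The counterexample is built in Section 5, and Section 6 gives examples.

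\section{Preliminary results}

Given a filter bank with $m_\nu=\sum_kh^{(\nu)}_kz^k$ and $m_0(1,\dots,1)=\w m_0(1,\dots,1)=1$, define the compactly supported refinable distribution $\varphi$ and the wavelets by
$$\varphi(x)=m\sum_kh_k^{(0)}\varphi(Mx-k),\quad\h\varphi(0)=1,\qquad\psi^{(\nu)}(x)=m\sum_kh_k^{(\nu)}\varphi(Mx-k).$$
Define $\w\varphi$ and $\w\psi^{(\nu)}$ in the same way. We recall a standard fact (see~\cite{CDF}, \cite[Theorems 2.2, 2.3]{Han} and~\cite{NPS}).

\begin{lem}\label{riesz}
If $\varphi,\w\varphi\in L_2(\R^d)$ have biorthogonal integer shifts, then the functions $m^{j/2}\psi^{(\nu)}(M^j\cdot-k)$ and $m^{j/2}\w\psi^{(\nu)}(M^j\cdot-k)$, $j\in\Z$, $k\in\Z^d$, $1\le\nu<m$, form biorthogonal Riesz bases of $L_2(\R^d)$.
\end{lem}

For a bank of the standard type, $\varphi(Ex)=\varphi(x)$ for all $E\in H$, and~(\ref{std}) gives
\begin{equation}\label{psi}
\psi^{(\kappa)}(M^{-1}s_\kappa+M^{-1}EMx)=\psi^{(\nu)}(M^{-1}s_\nu+x)\quad\text{whenever }Es_\nu-s_\kappa\in\Lambda .
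\end{equation}
The dual wavelets satisfy the same identities.

From now on we work with masks, and their normalization plays no role. Let $\cG$ be the group of $A$-linear automorphisms of $R$ that commute with all $\tau_E$. Fix one symmetric filter bank $b_\nu,\w b_\nu$, the \emph{reference bank}, and put
$$b=b_0,\qquad Q=\sum_{\nu\ge1}Ab_\nu,\qquad f^\circ=[f,\w b_0],\qquad f'=f-f^\circ b\in Q.$$
If $f$ is symmetric, then $f^\circ\in A^H$ and $f'\in Q^H$. For $c=0$ we always take $s_0=0$ and $b_\nu=z^{s_\nu}$. In that case $f^\circ(w)$ is the mean of $f$ over $T(w)$.

For $t\in Q^H$ the symmetric lifting step $U_tf=f+f^\circ t$ belongs to $\cG$, and its inverse is $U_{-t}$. It leaves $f^\circ$ unchanged and replaces $f'$ by $f'+f^\circ t$.

\begin{lem}\label{orbit}
Let $a,\w a$ be symmetric dual masks with $a\in\cG b$. Then $a,\w a$ extend to a symmetric filter bank of the same type as the reference bank.
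\end{lem}

{\bf Proof.} Let $a=Gb$, $G\in\cG$. The map $f\mapsto f-[Gf',\w a]\,b$ belongs to $\cG$. Composing $G$ with it, we obtain $G_1\in\cG$ with $G_1b=a$ and $[G_1f,\w a]=0$ for $f\in Q$. The masks $m_\nu=G_1b_\nu$ form a basis and satisfy the same relations~(\ref{type}) as the $b_\nu$. Since $[m_\nu,\w a]=\delta_{\nu0}$, the dual basis begins with $\w a$. $\Diamond$

\medskip
The next lemma is the bordering construction of~\cite[Section 3.3]{Kr} (see also~\cite{KrSk}). There the whole polyphase row stands in the place of $a'$, and the entry corresponding to $a^\circ$ is appended to it.

\begin{lem}\label{border}
If $a\in R^H$ and $1-a^\circ\in I(a')$, then $a\in\cG b$.
\end{lem}

{\bf Proof.} There is an $A$-linear map $\ell_0:Q\to A$ with $\ell_0(a')=1-a^\circ$. The average $\ell(f)=|H|^{-1}\sum_EE^{-1}\ell_0(\tau_Ef)$ has the same property and is equivariant. With respect to $R=Ab\oplus Q$, consider
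$$G=\begin{pmatrix}1-\ell(a')&-\ell\\ a'&I\end{pmatrix},\qquad G^{-1}=\begin{pmatrix}1&\ell\\-a'&I-a'\ell\end{pmatrix}.$$
These matrices are mutually inverse, they commute with all $\tau_E$, and $Gb=a$. $\Diamond$

\medskip
We also need a fact about Delaunay polytopes (see~\cite[Chapter 13]{DL}). We include a proof.

\begin{lem}\label{box}
Let $\cL$ be a lattice of full rank in an $r$-dimensional Euclidean space, and let $D$ be the set of shortest vectors of a coset $x+\cL$. Then $|D|\le2^r$. If $|D|=2^r$, then $\cL$ has an orthogonal basis $v_1,\dots,v_r$ and $D=\{\frac12\sum_j\pm v_j\}$.
\end{lem}

{\bf Proof.} Two distinct points of $D$ are incongruent modulo $2\cL$, since otherwise their midpoint would be a shorter vector of $x+\cL$. Thus $|D|\le2^r$.

Suppose $|D|=2^r$. We use induction on $r$, the case $r=0$ being trivial. Let $v_1$ be a shortest nonzero vector of $\cL$, and let $u\in D$. There is $u'\in D$ of the form $u'=u+v_1+2\lambda$ with $\lambda\in\cL$, and $u'\neq u$. The points $u+\lambda$ and $u+\lambda+v_1$ lie in $x+\cL$ and have the same sum as $u$ and $u'$. By the parallelogram law $|u'-u|\le|v_1|$, so equality holds. This means $(\lambda,\lambda+v_1)=0$, and hence $|\lambda|^2+|\lambda+v_1|^2=|v_1|^2$. Therefore $\lambda=0$ or $\lambda=-v_1$, that is, $u'=u\pm v_1$.

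It follows that $D=D'\pm v_1/2$, where $D'\subset v_1^\perp$ has $2^{r-1}$ elements. They are the shortest vectors of a coset of $\cL\cap v_1^\perp$, and this lattice has rank $r-1$ by the first part of the proof. By induction $D=\{\frac12\sum_j\pm v_j\}$ with orthogonal $v_j\in\cL$. Each point of $x+\cL$ can be moved into the box with vertex set $D$ by an integer combination of the $v_j$. By minimality it lands on a vertex. So the $v_j$ generate $\cL$. $\Diamond$

\section{Symmetric extension for a general dilation}

For $W\subset R$ and $w\in T_0$, let $W(w)$ be the complex span of the restrictions to $T(w)$ of the masks in $W$. Let $H_w$ be the stabilizer of $w$, and put
$$n(w)=\dim R^H(w),\qquad e(w)=\dim\{x\in\R^d:\ Ex=x\text{ for all }E\in H_w\}.$$
The fixed set of $H_w$ in $T_0$ has dimension $e(w)$. We call $w$ \emph{deficient} if $n(w)\le e(w)+1$.

By interpolation and averaging, $R^H(w)$ consists of the restrictions to $T(w)$ of all $\tau$-invariant functions on the union of the fibres over the orbit of $w$. In particular, for $c=0$ the number $n(w)$ counts the orbits of $H_w$ in $T(w)$. Since $R^H=A^Hb\oplus Q^H$, we always have
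\begin{equation}\label{dimQ}
\dim Q^H(w)=n(w)-1.
\end{equation}

\subsection{A sufficient condition}

The following lemma is an equivariant form of the general position argument behind the stable range theorem of H.~Bass~\cite{Bass}. It involves $M$ only through the lattice $\Lambda$.

\begin{lem}\label{generic}
Let $f\in R$, let $W\subset R^H$ be an $A^H$-module, and let $\Omega\subset T_0$ be a Zariski open set on which $\dim W(w)>e(w)$. Let $J\subset A$ be an $H$-invariant ideal without zeros in $\Omega$. Then there is $t\in J^HW$ such that $I(f+t)$ has no zeros in $\Omega$. Moreover, $t$ can be taken arbitrarily small in a fixed finite-dimensional space.
\end{lem}

{\bf Proof.} Let $w\in\Omega$. Since $\F$ is infinite, some $\mu\in J$ vanishes nowhere on the orbit of $w$. The product $\prod_EE\mu$ lies in $J^H$ and is nonzero at $w$. Hence $(J^HW)(w)=W(w)$.

The module $R$ is finitely generated over the Noetherian ring $A^H$, so $J^HW$ has finitely many generators $t_1,\dots,t_N$. Their restrictions span $W(w)$ for every $w\in\Omega$. For a subgroup $K\subset H$ consider the constructible set
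$$Z_K=\Big\{(w,y)\in\Omega\times\C^N:\ H_w=K,\ \ f+\sum_jy_jt_j\equiv0\text{ on }T(w)\Big\}.$$
Here $w$ ranges over a set of dimension at most $e$, where $e$ is the dimension of the fixed space of $K$. For each such $w$ the admissible $y$ form an empty set or an affine subspace of codimension $\dim W(w)>e$. So $\dim Z_K<N$. The projections of all the $Z_K$ to $\C^N$ therefore lie in a proper algebraic subset. Choose a small $y\in\mathbb Q^N$ outside it and put $t=\sum_jy_jt_j$. $\Diamond$

\begin{theo}\label{general}
Suppose that a reference bank exists and that no point of $T_0$ is deficient. Then every pair of symmetric dual masks $a,\w a$ extends to a symmetric filter bank of the same type as the reference bank.
\end{theo}

{\bf Proof.} By~(\ref{dimQ}), Lemma~\ref{generic} applies to $f=a'$, $W=a^\circ Q^H$, $J=A$ and $\Omega=\{a^\circ\ne0\}$. It gives $t\in Q^H$ such that $I(a'+a^\circ t)$ has no zeros in $\Omega$. If $a^\circ(w)=0$, then $a'+a^\circ t$ coincides on $T(w)$ with the unimodular mask $a$. Thus $I(a'+a^\circ t)=A$. By Lemma~\ref{border}, $U_ta\in\cG b$. Hence $a\in\cG b$, and Lemma~\ref{orbit} applies. $\Diamond$

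\begin{coro}\label{plane}
Let $c=0$. Suppose that $m>(d+1)|H|$, or that $d=2$ and $m\ge5$. Then every pair of symmetric dual masks extends to a filter bank of the standard type.
\end{coro}

{\bf Proof.} We have $n(w)\ge m/|H_w|$, which settles the first case. Let $d=2$ and $m\ge5$. If $e(w)=2$, then $H_w$ is trivial and $n(w)\ge5$. If $e(w)=1$, then $|H_w|=2$ and $n(w)\ge3$.

It remains to exclude $n(w)=1$ when $e(w)=0$. In this case $w$ has finite order, so $T(w)=\{e^{2\pi iy}:y\in y_0+\cL\}$, where $y_0\in\R^2$ and $\cL=M^{*-1}\Z^2$. The matrices $E^*$, $E\in H_w$, act on $y_0+\cL$, and they are isometries for a suitable inner product. If the action on $T(w)$ is transitive, then each of the $m$ classes modulo $\Z^2$ contains a shortest vector of $y_0+\cL$. Lemma~\ref{box} then gives $m\le4$, a contradiction. $\Diamond$

\subsection{Point symmetry}

For $H=\{\pm I_d\}$ the center may be any point of $\frac12\Z^d$. We write $\tau f(z)=z^{2c}f(z^{-1})$.

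\begin{theo}\label{point}
Let $H=\{\pm I_d\}$ and $c\in\frac12\Z^d$. Suppose that $m\ge\max\{5,d+2\}$, or that $d=2$ and $M=2I_2$. Then every pair of symmetric dual masks extends to a symmetric filter bank in which each mask is symmetric or antisymmetric about a point of $c+\frac12\Lambda$.
\end{theo}

{\bf Proof.} Let $a$ be a symmetric unimodular mask. We first find a reference bank, choosing the digits as in~\cite[Section 3]{Kr}. The map $s\mapsto2c-s$ permutes the cosets of $\Lambda$. For a fixed coset take the mask $z^s$, where $s$ is any of its elements, with $s=c$ if $c$ lies in it. For two interchanged cosets take $z^s\pm z^{2c-s}$. These masks form a basis, and each satisfies $\tau f=\pm z^kf$ with $k\in\Lambda$.

One of these masks is fixed by $\tau$ and can serve as $b_0$, unless all cosets are fixed and $c\notin\Z^d$. In that case $2c\in\Lambda$ and $2\Z^d\subset\Lambda$, and we can choose $z\in\{\pm1\}^d$ with $z^{2c}=-1$. Every point $\zeta$ of the fibre through $z$ then satisfies $\zeta=\zeta^{-1}$ and $\zeta^{2c}=-1$. So $a$ vanishes on this fibre, which is impossible.

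Now we check that no point is deficient. If $w\ne w^{-1}$, then $n(w)=m\ge d+2$. Let $w=w^{-1}$, so that $e(w)=0$. Let $\rho$ be the number of points $z\in T(w)$ with $z=z^{-1}$. The fibre is a coset of a group $P$ of order $m$, and $\rho$ is either $0$ or the order of the subgroup $\{z\in P:z^2=1\}$.

If $\rho<m$, then $\rho\le m/2$, and $\rho=0$ when $M=2I_2$. In both cases $n(w)\ge(m-\rho)/2>1$. If $\rho=m$, then $n(w)$ is the number of points $z\in T(w)$ with $z^{2c}=1$, which is $0$, $m/2$ or $m$. It is not $0$, because $a$ is unimodular. Thus $n(w)\ge2$, and Theorem~\ref{general} applies. $\Diamond$

\section{Symmetric extension for scalar dilations}

In this section $c=0$ and $\Lambda=q\Z^d$ with $q\ge2$. We identify $T_0$ with $T$ by $w=(z_1^q,\dots,z_d^q)$.

Deficient points do occur for $q=2$. To describe them, suppose that $H$ consists of signed permutation matrices, and put
$$w^*=(-1,\dots,-1),\qquad S_j=\{w:\ w_l=-1\text{ for all }l\ne j\}.$$
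Then $T(w^*)=\{\pm i\}^d$. The group $H_j=\{E\in H:Ee_j=e_j\}$ acts on the remaining coordinates $(z_l)_{l\neq j}\in\{\pm i\}^{d-1}$. Call the index $j$ \emph{exceptional} if this action is transitive. The set of exceptional indices is invariant under $H$.

\begin{lem}\label{deficient}
If a deficient point exists, then $q=2$, and in a suitable basis of $\Z^d$ the group $H$ consists of signed permutation matrices. In this basis every deficient point $w$ satisfies one of the following: $w\in S_j$ for an exceptional $j$, or $w=w^*$ and $H$ is transitive on $T(w^*)$.
\end{lem}

{\bf Proof.} We write points of the torus as $e^{2\pi ix}$, $x\in\C^d$, so that $E$ acts on $x$ by $E^*$. Fix an inner product on $\R^d$ invariant under all $E^*$, $E\in H$. Let $w=e^{2\pi ix}$ be deficient, and put $K=H_w$, $e=e(w)$. Let $V$ be the space spanned by the ranges of $E^*-I_d$, $E\in K$. It is the orthogonal complement of the fixed space of these matrices. Let $p$ be the orthogonal projection onto $V$. The lattice $\cL=\Z^d\cap V$ is a direct summand of $\Z^d$ of rank $d-e$.

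The map $y\mapsto e^{2\pi iy/q}$ identifies $(x+\Z^d)/q\Z^d$ with $T(w)$. For $y\in x+\Z^d$ and $E\in K$ we have $E^*y-y\in\cL$. Hence ${\rm Im}\,x$ is fixed by $K$, the vector $p(x)$ is real, and each set $x+\lambda+\cL$, $\lambda\in\Z^d$, is $K$-invariant. These sets split the fibre into $q^e$ invariant parts. Therefore
$$q^e\le n(w)\le e+1.$$
It follows that $e=0$ or $(e,q)=(1,2)$, and that each part is a single orbit.

Thus, for every $\lambda\in\Z^d$, the group $K$ acts on $p(x+\lambda)+\cL$ by isometries, and transitively modulo $q\cL$. Each of the $q^{d-e}$ classes then contains a shortest vector. By Lemma~\ref{box}, $q=2$ also when $e=0$, the lattice $\cL$ has an orthogonal basis $v_1,\dots,v_{d-e}$, and
\begin{equation}\label{center}
p(x+\lambda)\in\tfrac12(v_1+\dots+v_{d-e})+\cL\qquad\text{for all }\lambda\in\Z^d.
\end{equation}
Here we used that an orthogonal basis of a lattice is unique up to order and signs, because it is determined by the Voronoi cell, which is a box.

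By~(\ref{center}), $p(\Z^d)=\cL$. So $\Z^d$ is the orthogonal sum of $\cL$ and $\Z^d\cap V^\perp$, and since $e\le1$ it has an orthogonal basis $v_1,\dots,v_d$. By uniqueness, the set $\{\pm v_j\}$ does not depend on $w$ and is permuted by all $E^*$. In the corresponding coordinates $H$ consists of signed permutation matrices, and~(\ref{center}) says that $w_l=-1$ for $l\le d-e$.

If $e=0$, then $w=w^*$ and $T(w^*)$ is one orbit. If $e=1$, then $w\in S_d$ and $K\subset H_d$. The two orbits in $T(w)$ are distinguished by the value of $z_d$, so the index $d$ is exceptional. $\Diamond$

\medskip
On the deficient set the extension problem is one-dimensional, and a tensor product solves it.

\begin{lem}\label{normal}
Suppose that a deficient point exists, and use the basis of Lemma~\ref{deficient}. Let $B$ be the union of $\{w^*\}$ and the lines $S_j$ with exceptional $j$. For every symmetric unimodular mask $a$ there is $G\in\cG$ such that $G^{-1}a\equiv1$ on all fibres over $B$.
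\end{lem}

{\bf Proof.} Let $j$ be exceptional. On the fibres over $S_j$ the mask $a$ depends only on $z_j$, say $a=\alpha_j(z_j)$. Averaging over the signs of the other coordinates $z_l=\pm i$ shows that $\alpha_j\in\F[\zeta^{\pm1}]$. Since $a$ is unimodular, $\alpha_j(\zeta)$ and $\alpha_j(-\zeta)$ have no common zeros. Hence there is $\beta_j\in\F[\zeta^{\pm1}]$ with
$$\alpha_j(\zeta)\beta_j(\zeta)+\alpha_j(-\zeta)\beta_j(-\zeta)=2.$$
Define an $\F[\zeta^{\pm2}]$-linear map $G_j$ of $\F[\zeta^{\pm1}]$ by
$$G_j1=\alpha_j(\zeta),\qquad G_j\zeta=\zeta\beta_j(-\zeta).$$
Its determinant is $1$. If $\alpha_j$ is invariant under $\zeta\mapsto\zeta^{-1}$, we average $\beta_j$ so that it is invariant too. Then $G_j$ commutes with this substitution.

For the other indices let $G_j$ be the identity. The map $G=G_1\otimes\dots\otimes G_d$ is an $A$-linear automorphism of $R$, and $G1$ is the product of the $\alpha_j(z_j)$ over the exceptional $j$. It suffices to arrange that $G\in\cG$ and $G1=a$ over $B$.

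Suppose first that $H$ is not transitive on $T(w^*)$. By Lemma~\ref{deficient} there is an exceptional index $j$. A second exceptional index, or an element $E$ with $Ee_j=-e_j$, would allow us to change the sign of $z_j$ on $T(w^*)$, and $H$ would be transitive. So $j$ is the only exceptional index and $H=H_j$. Then $G\in\cG$, $B=S_j$, and $G1=a$ over $B$.

Now let $H$ be transitive on $T(w^*)$. On this fibre $a$ equals the nonzero constant $a^\circ(w^*)\in\F$. Scalars belong to $\cG$, so we may assume that this constant is $1$.

For each $j$ some $E\in H$ sends $e_j$ to $-e_j$. Indeed, otherwise the sum $k$ of the orbit of $e_j$ would have $k_j=1$, and $z^k$ would be an invariant monomial that is not constant on $T(w^*)$. It follows that every $\alpha_j$ is invariant under $\zeta\mapsto\zeta^{-1}$, and that $\alpha_j=\alpha_l$ whenever $Ee_j=\pm e_l$ for some $E\in H$. Choose $\beta_j=\beta_l$ for such indices. Then $G\in\cG$. Since $\alpha_l(\pm i)=1$ for all exceptional $l$, we have $G1=a$ over $w^*$ and over each exceptional line. $\Diamond$

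\begin{theo}\label{scalar}
Let $d\ge1$, let $H$ be any finite subgroup of $GL_d(\Z)$, and let $M=qI_d$ with an integer $q$, $|q|\ge2$. Every pair of dual masks with coefficients in $\F$ that are symmetric with center $0$ extends to a filter bank of the standard type with coefficients in $\F$.
\end{theo}

{\bf Proof.} Only the lattice $\Lambda$ matters, so let $q\ge2$. Let $a,\w a$ be the given masks. If there are no deficient points, Theorem~\ref{general} applies. Otherwise $q=2$, and we use the basis and the set $B$ of Lemma~\ref{normal}. By Lemma~\ref{orbit} we have to prove that $a\in\cG b$. By Lemma~\ref{normal} we may assume that $a\equiv1$ over $B$.

Let $I_B\subset A$ be the ideal of functions vanishing on $B$, and put $J=I_B^2$. Let $\fm=(1+w_1,\dots,1+w_d)$ be the ideal of $w^*$. Then $1-a^\circ\in I_B\subset\fm$ and $J\subset\fm^2$. The mask
$$\sigma=\sum_{j=1}^d(z_j+z_j^{-1})=\sum_{j=1}^d(1+w_j^{-1})z_j$$
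belongs to $Q^H$, and $I(\sigma)=\fm$. Put $t_0=(2-a^\circ)(\sigma-a')\in Q^H$. Then
$$a'+a^\circ t_0-\sigma=(1-a^\circ)^2(a'-\sigma)\in JR.$$

All deficient points lie in $B$. Hence Lemma~\ref{generic} applies to $f=a'+a^\circ t_0$, $W=a^\circ Q^H$, the ideal $J$, and $\Omega=\{w\notin B:a^\circ(w)\ne0\}$. It gives $t_1\in J^HQ^H$ such that, for
$$u=a'+a^\circ(t_0+t_1),$$
the ideal $I(u)$ has no zeros in $\Omega$. It has no zeros where $a^\circ=0$ either, since $u=a$ on those fibres. Finally $u-\sigma\in JR$, so $w^*$ is the only zero of $I(u)$ in $B$, and $I(u)+\fm^2=\fm$.

The last equality gives $I(u)+\fm^N=\fm$ for all $N\ge1$. By the Nullstellensatz, $I(u)$ contains a power of $\fm$. Therefore $I(u)=\fm$, and in particular $1-a^\circ\in I(u)$. So the mask $U_{t_0+t_1}a=a^\circ+u$ satisfies the hypothesis of Lemma~\ref{border}, and $a\in\cG b$. $\Diamond$

\medskip
Together with Lemma~\ref{riesz} and~(\ref{psi}), this gives the result for functions.

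\begin{coro}
Let $M=qI_d$. Let $\varphi,\w\varphi\in L_2(\R^d)$ be refinable functions with biorthogonal integer shifts whose masks are symmetric with center $0$. Then they generate a pair of compactly supported biorthogonal wavelet Riesz bases, with $|q|^d-1$ generators each, such that
$$\psi^{(\kappa)}(s_\kappa/q+Ex)=\psi^{(\nu)}(s_\nu/q+x)\quad\text{whenever }E\in H,\ Es_\nu-s_\kappa\in q\Z^d.$$
The same holds for the dual wavelets. If the masks are real, so are the wavelets.
\end{coro}

\section{Masks without a symmetric extension}

A real even mask is real-valued on the unit torus, so its polyphase row defines a map into a real sphere. The obstruction below is the classical one given by the tangent bundle of an even-dimensional sphere (see~\cite{Sw62}). To realize it by smooth refinable functions we use transfer operator estimates in the spirit of~\cite{CD}.

\begin{theo}\label{counter}
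Let $m\ge5$, $m\equiv1\pmod4$, $d\ge m-1$ and $s\in\mathbb N$. Let $Mk=(mk_d,k_1,\dots,k_{d-1})$, $H=\{\pm I_d\}$ and $c=0$. There are real symmetric dual masks $a,\w a$ whose refinable functions belong to $C^s(\R^d)$ and have biorthogonal integer shifts, but which extend to no real symmetric filter bank.
\end{theo}

{\bf Proof.} Put $r=m-1$. We have $M^d=mI_d$, $\Lambda=m\Z\times\Z^{d-1}$ and $M^*\eta=(\eta_2,\dots,\eta_d,m\eta_1)$. We regard masks as functions of $\eta\in\R^d/\Z^d$ through $z=e^{2\pi i\eta}$. A fibre then consists of the points $\eta+je_1/m$. Let $\|t\|$ be the distance from $t$ to $\Z$.

\emph{Step 1: masks as vector functions.} The masks to be constructed depend only on $\eta_1,\dots,\eta_r$. Put $\omega=(m\eta_1,\eta_2,\dots,\eta_r)\in\R^r/\Z^r$. The $m$ functions
$$m^{-1/2},\qquad(2/m)^{1/2}\cos2\pi l\eta_1,\qquad(2/m)^{1/2}\sin2\pi l\eta_1,\qquad1\le l\le r/2,$$
form an orthonormal basis on every fibre. Expanding in this basis, we identify a real function of $\eta_1,\dots,\eta_r$ with a map $F:\R^r/\Z^r\to\R^m$. Trigonometric polynomials correspond to trigonometric polynomials, and the bracket $[\cdot,\cdot]$ becomes the dot product. The function is even if and only if
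\begin{equation}\label{equiv}
F(-\omega)=DF(\omega),
\end{equation}
where $D$ changes the signs of the $r/2$ sine coordinates. Since $4$ divides $r$, we have $\det D=1$.

\emph{Step 2: a smooth filter of degree two.} Let $a^0(\eta_1)$ be a filter of Meyer type: it is smooth, real and even, equals $1$ for $\|\eta_1\|\le\frac1{3m}$, equals $0$ for $\|\eta_1\|\ge\frac2{3m}$, and $\sum_{j=0}^{m-1}a^0(\eta_1+j/m)^2=1$. The corresponding map $F^0$ takes values in the sphere $S^r$ and depends only on $\omega_1$. Its image is therefore a curve.

Let $U$ be the open cube with center $(0,\frac14,0,\dots,0)$ and side $\frac1{4m}$. Change $F^0$ on a compact subset of $U$ to get a smooth map into $S^r$ of degree $1$. Then change it on $-U$ so that~(\ref{equiv}) holds. Both $\omega\mapsto-\omega$ and $D$ preserve orientation, so the resulting map $F$ has degree $2$. Let $a^1$ be the corresponding even function. It equals $1$ near $0$.

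For a real function $f$ define
$$\mathcal T_fg(\xi)=\sum_{M^*\eta\equiv\xi}f(\eta)^2g(\eta).$$
Choose an integer $p\ge1$ so large that $\theta=(2/m)^{2p/d}$ satisfies
\begin{equation}\label{theta}
2\theta\,m^{(2s+d+1)/d}<1,
\end{equation}
and put $g_0(\xi)=\sum_{j=1}^d\theta^j\|\xi_j\|^{2p}$. On the support of $a^0$ we have $\|\eta_1\|\le\frac2m\|m\eta_1\|$, and hence $g_0(\eta)\le\theta g_0(M^*\eta)$. Thus $\mathcal T_{a^0}g_0\le\theta g_0$.

The functions $a^1$ and $a^0$ differ only at points $\eta$ for which $M^*\eta$ lies in a compact subset $Y_0$ of
$$Y=\{\xi:\ (\xi_d,\xi_1,\dots,\xi_{r-1})\in U\cup(-U)\}.$$
If $\eta\in Y$, then $\eta_1$ is within $\frac1{8m}$ of $\pm\frac14$. So $a^0(\eta_1)=0$ and $\|m\eta_1\|>\frac18$, and the latter gives $M^*\eta\notin Y$. Hence $a^1=0$ on $Y$.

Take a continuous function $\beta\ge0$ supported in $Y$ with $\beta\ge\theta^{-1}\max g_0$ on $Y_0$, and put $g=g_0+\beta$. Then $\mathcal T_{a^1}g=\mathcal T_{a^1}g_0$. This is at most $\theta g_0$ outside $Y_0$ and at most $\max g_0$ on $Y_0$. Therefore
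\begin{equation}\label{contr}
\mathcal T_{a^1}g\le\theta g.
\end{equation}

\emph{Step 3: polynomial masks.} Call a map \emph{admissible} if it is smooth, satisfies~(\ref{equiv}), and has the same derivatives of order less than $p$ at $0$ as $F$. Every admissible map is a $C^p$-limit of admissible trigonometric polynomials. To see this, approximate it, correct finitely many derivatives at $0$, and average over $H$. Let $F_1$ be an admissible trigonometric polynomial close to $F$.

Apply Lemma~\ref{generic} in $r$ variables. Take $W=R^H$, let $J$ be the $p$-th power of the ideal of the identity element of $T_0$, and let $\Omega$ be the complement of this element. The lemma applies, because $n(w)=m>r$ if $w\neq w^{-1}$, and $n(w)>0=e(w)$ otherwise. Also $F_1(0)\ne0$. So after a small admissible change of $F_1$, its mask $a$ is unimodular. It has a real dual mask, which we may take even by averaging. Let $F_2$ be the map of this dual mask, so that $F_1\cdot F_2=1$.

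The map $F_1/|F_1|^2$ is admissible and close to $F$. Approximate it by an admissible trigonometric polynomial $F_3$, and put
$$\w F=F_3+(1-F_1\cdot F_3)F_2 .$$
Then $F_1\cdot\w F=1$ and $\w F$ is admissible. If $F_3$ is close enough to $F_1/|F_1|^2$, then $\w F$ is close to $F$ as well. Let $\w a$ be its mask. We have obtained real even dual masks whose maps are admissible and $\varepsilon$-close to $F$ in $C^p$, with $\varepsilon$ as small as we wish.

By Taylor's formula, $|a(\eta)-a^1(\eta)|\le C\varepsilon\,g(M^*\eta)^{1/2}$, with $C$ independent of $\varepsilon$. The same holds for $\w a$. For small $\varepsilon$, Minkowski's inequality and~(\ref{contr}) give
$$\mathcal T_ag\le2\theta g,\qquad\mathcal T_{\w a}g\le2\theta g,$$
and the map $\w F/|\w F|$ has degree $2$.

\emph{Step 4: the refinable functions.} Let $\square=[-\frac12,\frac12]^d$ and $\square_j=M^{*j}\square$. These boxes increase to $\R^d$. Let $\Pi_j(\xi)=\prod_{l=1}^ja(M^{*-l}\xi)$ on $\square_j$ and $\Pi_j=0$ elsewhere. Then
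\begin{equation}\label{decay}
\int\Pi_j(\xi)^2g(M^{*-j}\xi)\,d\xi=\int_\square\mathcal T_a^jg\le C(2\theta)^j .
\end{equation}
On $\square_j$ we have $\h\varphi(\xi)=\Pi_j(\xi)\h\varphi(M^{*-j}\xi)$. The function $\h\varphi$ is bounded on $\square$, and $g$ is bounded away from zero on $\square\setminus\square_{-1}$. So the integral of $|\h\varphi|^2$ over $\square_j\setminus\square_{j-1}$ is $O((2\theta)^j)$. Since $|\xi|\le Cm^{j/d}$ on $\square_j$, inequality~(\ref{theta}) shows that $\varphi$ lies in the Sobolev space of order $s+(d+1)/2$. Hence $\varphi\in C^s$.

Moreover, $a(\eta)=1+O(|\eta|^p)$, so $|\h\varphi-1|^2\le Cg$ on $\square$. By~(\ref{decay}), $\Pi_j\to\h\varphi$ in $L_2$. The same is true for $\w a$ and the corresponding products $\w\Pi_j$. Duality of the masks gives $\int\Pi_j\w\Pi_je^{2\pi i(k,\xi)}d\xi=\delta_{k0}$ for all $j$ and all $k\in\Z^d$. Passing to the limit, we see that the shifts of $\varphi$ and $\w\varphi$ are biorthogonal.

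\emph{Step 5: the obstruction.} Suppose that $a,\w a$ extend to a real symmetric bank, and let $\tau m_1=\pm z^km_\kappa$. Put $f=m_1$ if $\kappa=1$, and $f=m_1+\tau m_1$ otherwise. In both cases $f$ is a real unimodular mask, $[f,\w a]=0$, and $\tau f=\pm z^{k'}f$ for some $k'\in\Lambda$.

Set $\eta_{r+1}=\dots=\eta_d=0$. Then $\overline f=\pm e^{2\pi i(l,\omega)}f$ for some $l\in\Z^r$, so $e^{\pi i(l,\omega)}f$ is real or purely imaginary. Its coordinates in the basis of Step 1 give, after division by $i$ if necessary, a continuous map
$$V:\R^r/2\Z^r\to\R^m\setminus\{0\}\qquad\text{with}\qquad V\cdot\w F=0.$$
The maps $\cos t\;\w F/|\w F|+\sin t\;V/|V|$, $0\le t\le\pi$, join $\w F/|\w F|$ to its negative on $\R^r/2\Z^r$. The antipodal map of $S^r$ has degree $-1$, because $r$ is even. So $\w F/|\w F|$ has degree $0$ on this torus. But its degree there is $2\cdot2^r$, a contradiction. $\Diamond$

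\begin{rem}
Taking $m=5$, we get a counterexample in every dimension $d\ge4$. Taking $m=d+1$ with $d$ divisible by $4$, we see that $d+2$ cannot be replaced by $d+1$ in Theorem~\ref{point}. For the same reason the condition $n(w)\ge e(w)+2$ in Theorem~\ref{general} cannot be weakened to $n(w)\ge e(w)+1$.

We do not classify all dilations and centers for which symmetric extension is always possible. In particular, we leave open the planar dilations with $m=3$, or with $m=4$ and $\Lambda\ne2\Z^2$. We also leave open non-lattice centers not covered by Theorems~\ref{general} and~\ref{point}, and the existence of counterexamples for $\F=\C$.
\end{rem}

\section{Examples}

1. Let $M=2I_2$, and let $H$ be the group of order $12$ of the hexagonal lattice. It is not conjugate to a group of signed permutations, so by Lemma~\ref{deficient} there are no deficient points. Every symmetric dual pair has three wavelets, centered at midpoints of edges and carried into one another by the rotations, up to integer shifts.

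For the Loop mask the construction is explicit. Let $\sigma$ and $\sigma_1$ be the sums of $z^k$ over the six nearest and the six next nearest neighbours of $0$. Up to a constant factor the mask is
$$a=\tfrac5{32}\big(10+\sigma(z^2)+6\sigma+2\sigma_1\big).$$
We have $(\sigma^2)^\circ=6+\sigma(z^2)$ and $(\sigma\sigma_1)^\circ=2\sigma(z^2)$, whence $1-a^\circ=-\frac1{10}(\sigma a')^\circ$. Lemma~\ref{border} completes $a$ by the masks $z^k+\frac1{10}(1+z^{2k})$, where $k$ runs over three pairwise non-opposite nearest neighbours. Lemma~\ref{orbit} then adapts them to any symmetric dual mask. This recovers the lifting factorization used by M.~Bertram~\cite{Be}.

\medskip
2. Let $M=2I_2$, and let $H$ be the group of order $8$ of the square. Both indices are exceptional. We have $n(w^*)=1$, and $n(w)=2$, $e(w)=1$ at general points of $S_1$ and $S_2$. So Theorem~\ref{general} does not apply, but Theorem~\ref{scalar} does. It gives a wavelet with the full symmetry of the square about $(\frac12,\frac12)$, and two axially symmetric wavelets centered at $(\frac12,0)$ and $(0,\frac12)$ that are interchanged by $x_1\leftrightarrow x_2$.

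\medskip
3. Let $M$ be multiplication by $2+i$ on $\Z[i]$, and let $H$ be the group of rotations of order $4$. Then $m=5$, and Corollary~\ref{plane} applies. The four nonzero cosets form one orbit, so the wavelet basis is generated by a single function and its rotations. Likewise, for multiplication by $2+e^{\pi i/3}$ on the hexagonal lattice with the rotations of order $6$, we have $m=7$, and the six wavelets are the rotations of one function.

\end{document}
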